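\documentclass[12pt]{amsart}

\title[Associativity and ADE resolutions]{Associativity and the Quantum Cohomology of ADE resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\cnums}{{\mathbb C}}
\newcommand{\qnums}{{\mathbb Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\overline{M}}
\newcommand{\LR}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Bryan and Gholampour for the
$\cnums^*$-equivariant quantum product on the minimal resolution $Y$ of
$\cnums^2/G$, for every finite $G\subset SU(2)$. Associativity yields a
recursion for the Gromov-Witten invariants of $Y$. We solve it starting
from one invariant, whose moduli space is a point. The proof needs no
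deformation of $Y$, no sum over localization graphs, and no multiple
cover formula.
\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

\subsection{Overview.}
Fix a non-trivial finite subgroup $G\subset SU(2)$ and write
\[
Y\to \cnums^2/G
\]
for the minimal resolution. Its exceptional curves are the simple roots
of an ADE root system $R$. Bryan and Gholampour \cite{BG} showed that
quantum cohomology sees the other positive roots as well. The genus zero
invariant of a non-zero curve class vanishes unless the class is $d$
times a positive root, and it is then proportional to $1/d^3$.

Their proof finds the roots in the deformation space of $Y$ and takes
the factor $1/d^3$ from the Aspinwall-Morrison formula. In this paper we
obtain both from the associativity of the quantum product.

\subsection{Results.}
The scalars $\cnums^*$ act on $Y$, with equivariant parameter $t$. Let
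$E_1,\dotsc,E_n$ be the exceptional curves and
$\alpha_1,\dotsc,\alpha_n$ their equivariant cohomology classes. Let $V$
be the $\qnums$-span of the $\alpha_i$. It maps isomorphically to
$H^2(Y,\qnums)$, and we also identify the curve class $\sum b_iE_i$ with
$\sum b_i\alpha_i\in V$. The classes $1,\alpha_1,\dotsc,\alpha_n$ are a
basis of $H^*_{\cnums^*}(Y,\qnums)$ over $\qnums[t]$.

Put $\LR{x,y}=-\int_Y xy$, the integral being defined by localization.
As we recall in section~\ref{subsec: general},
\begin{equation}\label{eqn: pairing}
\LR{\alpha_i,\alpha_j}=-E_i\cdot E_j,\qquad \LR{\alpha_i,1}=0,\qquad
\LR{1,1}=\frac{-1}{t^2|G|}.
\end{equation}
The roots of $R$ are the integral classes $\beta=\sum b_i\alpha_i$ with
$\LR{\beta,\beta}=2$. We write $R^+$ for the positive roots and $W$ for
the Weyl group. The quantum product is defined from the genus zero
invariants by
\[
-\LR{x\star y,z}=\sum_B\LR{x,y,z}_B\,q^B,\qquad
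q^B=q_1^{b_1}\dotsb q_n^{b_n}\ \text{ for }B=\sum b_i\alpha_i.
\]
We prove the main theorem of \cite{BG}:

\bigskip

\begin{theorem}[Bryan-Gholampour]\label{thm: main}
For all $v,w\in V$,
\[
v\star w=-t^2|G|\LR{v,w}+\sum_{\beta\in R^+}\LR{v,\beta}\LR{w,\beta}\,
t\,\frac{1+q^\beta}{1-q^\beta}\,\beta .
\]
With the pairing \eqref{eqn: pairing}, $QH^*_{\cnums^*}(Y)$ is a
Frobenius algebra over the ring $\qnums[t,t^{-1}][[q_1,\dotsc,q_n]]$.
\end{theorem}

\bigskip

The method is to compare two solutions of one recursion. Associativity
expresses the invariant of a class, multiplied by a classical integral,
in terms of the invariants of smaller classes. The predicted invariants
obey the same relation, by the addition law for $\coth$. The classical
integral is a combination of the two tangent weights at a single node of
the exceptional divisor, so it is easy to see when we may divide by it.
The recursion says nothing directly about a multiple $dE_i$. That case
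is settled on the $A_2$ surface, where the invariant of $dE_1+E_2$ would
have a pole in the equivariant parameters for any value other than
$1/d^3$.

We compute the invariants in section~\ref{sec: GW} and deduce the
theorem in section~\ref{sec: proof}. Two elementary lemmas on root
systems are postponed to section~\ref{sec: roots}.

\subsection{Relationship to other work.}
The proof in \cite{BG} embeds $Y$ in a threefold, compares virtual
classes, and deforms the threefold by the method of \cite{BKL}. It rests
on the description of the versal deformation of $Y$ in \cite{KM} and on
the Aspinwall-Morrison formula. Deformation arguments are also used for
Springer resolutions \cite{BMO} and for foldings of $Y$ \cite{Ma}. In
type $A$ one can instead use toric mirror symmetry \cite{CCIT} or
virtual localization \cite{Maulik}; Maulik then reaches types $D$ and
$E$ by deformation. None of these tools is used here. Our inputs from
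Gromov-Witten theory are the general properties listed in
section~\ref{subsec: general}. In degree zero, a Weyl symmetry replaces
the determination of all the normal weights in \cite{BG}.

Several of our ingredients are known. Reconstruction from associativity
goes back to Kontsevich and Manin \cite{Ko-Ma}, and it was applied on
the orbifold side of the McKay correspondence in \cite{BGP,BG2,Hu}.
Fixing unknown invariants by the absence of poles is familiar from
\cite{Givental,Bertram}. That root systems give trigonometric solutions
of the associativity equations is due to Martini and Hoevenaars
\cite{MH}; see also \cite{Feigin}, and \cite{Shen} for a version with an
invariant cubic term. We reprove the part that we need. The use of
simple reflections on the cubic root sum, the evaluation of $\int_Y1$,
and the summation in section~\ref{sec: proof} follow \cite{BG}. The
construction of $Y$ from $T^*\P^1/G$ is classical \cite{Brieskorn}. What
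appears to be new is the argument of section~\ref{subsec: nonzero},
which recovers all the invariants from that of a single reduced curve.

\section{Gromov-Witten theory of $Y$}\label{sec: GW}

If $G$ is cyclic, we take it to be diagonal and let $T=(\cnums^*)^2$ be
the diagonal torus, with weights $t_1,t_2$ on $\cnums^2$. Otherwise we
let $T$ be the scalars and put $t_1=t_2=t$. In this section all classes,
pairings and invariants are $T$-equivariant. Setting $t_1=t_2=t$ returns
us to the situation of section~\ref{sec: intro}.

The standard 2-form on $\cnums^2$ trivializes $K_Y$, so $\Lambda^2TY$ is
the trivial bundle with weight
\[
\hbar=t_1+t_2 .
\]
In particular, the two tangent weights at any fixed point add up to
$\hbar$.

\subsection{General properties.}\label{subsec: general}
We write $B>0$ if $B=\sum b_i\alpha_i$ is non-zero and the $b_i$ are
non-negative integers. The \emph{height} of $B$ is $\sum b_i$. Its
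\emph{support} is the union of the $E_i$ with $b_i>0$, and this is the
image of any stable map of class $B$. We use the following standard
facts. For the axioms see \cite{Behrend,Givental}, for non-compact
targets see \cite[section~1.4]{Bryan-Graber}, and for (d) see
\cite[section~3.2]{Bryan-Graber}.

\begin{enumerate}
\item[(a)] Localized integration commutes with proper equivariant
pushforward.
\item[(b)] For $B>0$ the space $\M_{0,0}(Y,B)$ is proper, of virtual
dimension $-1$. Hence
\[
I_B=\int_{[\M_{0,0}(Y,B)]^{vir}}1
\]
is a linear \emph{polynomial}, homogeneous in $t_1,t_2$. By the divisor
and unit axioms,
$\LR{u,v,w}_B=-\LR{u,B}\LR{v,B}\LR{w,B}I_B$ for $u,v,w\in V$, and
$\LR{1,x,y}_B=0$ for all $x,y$.
\item[(c)] The product $\star$ is commutative and associative, with
unit $1$.
\item[(d)] For $E=E_i$ we have
$I_{dE}=\int_{\M_{0,0}(E,d)}e(R^1\pi_*f^*N_{E/Y})$, where $\pi$ and $f$
are the universal curve and the universal map.
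\end{enumerate}

By (a) we have $\int_Y\alpha_i\,x=\int_{E_i}x$. Also
$\int_Y1=1/(t_1t_2|G|)$, since $Y$ and $\cnums^2$ map properly onto
$\cnums^2/G$ with degrees $1$ and $|G|$. This gives
\eqref{eqn: pairing}. By (b), for $u,v\in V$ we can now write
\begin{equation}\label{eqn: star}
u\star v=-t_1t_2|G|\LR{u,v}+u\circ v,
\end{equation}
where $u\circ v$ is the combination of the $\alpha_i$ such that, for
$w\in V$,
\begin{equation}\label{eqn: circ}
\LR{u\circ v,w}=-\int_Yuvw+\sum_{A>0}I_Aq^A\LR{u,A}\LR{v,A}\LR{w,A}.
\end{equation}

\subsection{Degree 0 invariants.}
All our classical computations come from one formula. Let $E$ be an
exceptional curve and $p\in E$ a fixed point at which $E$ has tangent
weight $\tau$, possibly zero. If $x\in H^2_T(E)$ has degree $m$, then
$x=x|_p+m([p]-\tau)$. Since $[p]^2=\tau[p]$, we get
\begin{equation}\label{eqn: curve}
\int_Ex^2=2m\,x|_p-m^2\tau .
\end{equation}

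\begin{lemma}\label{lem: node}
Suppose that $E_i$ and $E_j$ meet at a node $p$, where their tangent
weights are $\tau_i$ and $\tau_j$. Given $B=\sum b_k\alpha_k$, let
$u\in V$ be the class of degree $b_j$ on $E_i$, of degree $-b_i$ on
$E_j$, and of degree $0$ on the other curves. Then $\LR{u,B}=0$ and
\[
\int_YBu^2=-b_ib_j(b_j\tau_i+b_i\tau_j).
\]
\end{lemma}
\textsc{Proof:} The degree of $u$ on $B$ is $b_ib_j-b_jb_i=0$. By
\eqref{eqn: curve} only $E_i$ and $E_j$ contribute to the integral,
which equals
\[
b_i\,(2b_j\,u|_p-b_j^2\tau_i)+b_j\,(-2b_i\,u|_p-b_i^2\tau_j).
\]
The terms in $u|_p$ cancel.\qed

\begin{lemma}\label{lem: cubic}
The symmetric trilinear form on $V$ given by
\[
D(u,v,w)=\int_Yuvw+\frac{\hbar}{2}\sum_{\beta\in R^+}
\LR{u,\beta}\LR{v,\beta}\LR{w,\beta}
\]
is $W$-invariant. It vanishes when $t_1=t_2$.
\end{lemma}
\textsc{Proof:} A symmetric trilinear form $D$ is invariant under the
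reflection in a root $\beta$ exactly when
\begin{equation}\label{eqn: reflection}
D(\beta,\beta,\beta)=0\quad\text{and}\quad D(\beta,x,x)=0
\text{ for all }x\perp\beta .
\end{equation}
We check this for $\beta=\alpha_i$. The restriction of $\alpha_i$ to
$E_i$ has degree $-2$ and takes the value $\hbar-\tau$ at $p$, while the
restriction of $x$ has degree $0$. So \eqref{eqn: curve} gives
\[
\int_Y\alpha_i^3=-4\hbar,\qquad \int_Y\alpha_ix^2=0 .
\]
The positive roots other than $\alpha_i$ are permuted by the reflection
in $\alpha_i$, so together they contribute nothing to
\eqref{eqn: reflection}. The root $\alpha_i$ contributes $4\hbar$ and
$0$ respectively. Thus $D$ is $W$-invariant.

In type $A$, exchanging the coordinates of $\cnums^2$ normalizes $G$,
commutes with the scalars, and reverses the chain of exceptional curves.
So for $t_1=t_2$ the form $D$ is also invariant under this reversal. In
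every type, Lemma~\ref{lem: no cubic} now gives $D=0$.\qed

\subsection{The recursion.}
For $B>0$, the value of $I_B$ that we are aiming for is
\[
J_B=\begin{cases}
\hbar/d^3&\text{if $B=d\beta$ with $\beta\in R^+$ and $d\geq1$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lem: recursion}
Let $B>0$, and let $u\in V$ be orthogonal to $B$. Then both $M=I$ and
$M=J$ satisfy
\begin{equation}\label{eqn: recursion}
M_B\int_YBu^2=\frac12\sum_{\substack{A+A'=B\\ A,A'>0}}
M_AM_{A'}\LR{A,A'}\LR{u,A}^2 .
\end{equation}
\end{lemma}
\textsc{Proof:} Consider any product of the shape
\[
\LR{u\circ v,w}=-C(u,v,w)+\sum_Ag_A\LR{u,A}\LR{v,A}\LR{w,A},
\]
with $C$ symmetric, trilinear and independent of $q$. For $u,v\in V$ put
\[
K=\LR{u\circ u,v\circ v}-\LR{u\circ v,u\circ v},\qquad
x_A=\LR{u,A}v-\LR{v,A}u .
\]
Expanding, and symmetrizing the double sum, we find
\begin{equation}\label{eqn: K}
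K=K_0-\sum_Ag_A\,C(A,x_A,x_A)
+\frac12\sum_{A,A'}g_Ag_{A'}\LR{A,A'}\LR{x_A,A'}^2,
\end{equation}
where $K_0$ is the value of $K$ at $g=0$.

Take $C(u,v,w)=\int_Yuvw$ and $g_A=M_Aq^A$, with $u\perp B$ and $v=B$.
Then $x_B=-\LR{B,B}u$, and $\LR{x_A,A'}=\LR{B,B}\LR{u,A}$ whenever
$A+A'=B$. So \eqref{eqn: recursion} says that the coefficient of $q^B$
in $K$ vanishes. It is therefore enough to show that $K$ is independent
of $q$.

For $M=I$ the product is \eqref{eqn: circ}. By (c) we have
$\LR{u\star u,v\star v}=\LR{u\star v,u\star v}$. The first term of
\eqref{eqn: star} is orthogonal to the second and is independent of $q$,
so $K$ is independent of $q$.

For $M=J$, summing a geometric series shows that the same product is
also given by $C=D$ and
\begin{equation}\label{eqn: f}
g_\beta=\frac{\hbar}{2}+\hbar\sum_{d\geq1}q^{d\beta}
=\frac{\hbar}{2}f_\beta,\qquad f_\beta=\frac{1+q^\beta}{1-q^\beta},
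\end{equation}
with $A=\beta$ now running over $R^+$ only. Apply \eqref{eqn: K} to this
presentation. As $x_\beta\perp\beta$, the single sum vanishes by
\eqref{eqn: reflection}. The double sum is independent of $q$ by
Lemma~\ref{lem: coth}, applied to the skew form
$\omega(A,A')=\LR{x_A,A'}$.\qed

\subsection{Invariants of non-zero degree.}\label{subsec: nonzero}
The next lemma supplies the initial condition.

\begin{lemma}\label{lem: one curve}
There are rational numbers $c_d$, independent of $G$ and $i$, such that
$I_{dE_i}=c_d\hbar$. Moreover $c_1=1$.
\end{lemma}
\textsc{Proof:} By adjunction, $N_{E/Y}$ is $K_E$ twisted by the weight
$\hbar$. So the integral in (d) is a universal linear form in $\hbar$
and the weight $\tau$ with which $T$ rotates $E\cong\P^1$. The
automorphism $z\mapsto1/z$ of $\P^1$ changes the sign of $\tau$, so
$\tau$ does not occur. For $d=1$ the moduli space is a point, and the
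line $H^1(E,N_{E/Y})$ has weight $\hbar$.\qed

\begin{proposition}\label{prop: I=J}
$I_B=J_B$ for all $B>0$.
\end{proposition}
\textsc{Proof:} Suppose that $B$ is a counterexample of least height on
$Y$. Its support is connected, because stable maps have connected image
and roots have connected support. The right side of
\eqref{eqn: recursion} is the same for $I$ and $J$, so $\int_YBu^2=0$
for all $u\perp B$. By Lemma~\ref{lem: node},
\begin{equation}\label{eqn: resonance}
b_j\tau_i+b_i\tau_j=0\quad
\text{at every node $E_i\cap E_j$ with $b_i,b_j>0$.}
\end{equation}

\emph{Cyclic groups.} Here $Y$ is toric, so the two weights at a node
are linearly independent and the equation in \eqref{eqn: resonance}
never holds. Let $d$ be the least height of a counterexample among all
cyclic groups. Every counterexample of height $d$ then has the form
$dE_i$. By Lemma~\ref{lem: one curve}, $c_d\neq d^{-3}$ and $d\geq2$.

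Now take the class $B'=dE_1+E_2$ on the $A_2$ surface, with $u$ as in
Lemma~\ref{lem: node}, and subtract \eqref{eqn: recursion} for $J$ from
\eqref{eqn: recursion} for $I$. The only class with $I_A\neq J_A$ that
occurs on the right is $A=dE_1$. Its partner is $A'=E_2$, and we have
$I_{A'}=J_{A'}=\hbar$, $\LR{A,A'}=-d$ and
$\LR{u,A}^2=\LR{u,A'}^2=d^2$. Dividing by $-d$ and using
$\hbar=\tau_1+\tau_2$, we obtain
\[
(I_{B'}-J_{B'})(\tau_1+d\tau_2)=d^2\,(c_d-d^{-3})\,(\tau_1+\tau_2)^2 .
\]
By (b), $I_{B'}-J_{B'}$ is a polynomial. But $\tau_1+d\tau_2$ does not
divide $(\tau_1+\tau_2)^2$. This contradiction proves the proposition
for cyclic groups. In particular $c_d=d^{-3}$ for all $d$.

\emph{Non-cyclic groups.} Now $-1\in G$. Let $Z=T^*\P^1$ be the minimal
resolution of $\cnums^2/\{\pm1\}$. The group $G/\{\pm1\}$ acts
symplectically on $Z$, and freely away from finitely many points of the
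zero section $\P^1$. So $Z/G$ has DuVal singularities. Its minimal
resolution is a resolution of $\cnums^2/G$ with trivial canonical
bundle, and is therefore $Y$. One exceptional curve, which we number
$E_1$, is the proper transform of $\P^1/G$. The scalars fix it
pointwise. The other curves lie in the fibers of $Y\to Z/G$.

Suppose that the support of $B$ contains $E_1$. Since $c_d=d^{-3}$, it
also contains a neighbor $E_j$. At $E_1\cap E_j$ we have $\tau_1=0$ and
$\tau_j=2t$, contradicting \eqref{eqn: resonance}.

The support therefore lies in a single fiber, over the image of some
$x\in\P^1$. The stabilizer $H\subset G$ of the line $x$ is cyclic and
contains $-1$. As above, the minimal resolution $Y_H$ of $\cnums^2/H$ is
that of $Z/H$. The map $Z/H\to Z/G$ is \'etale at the image of $x$, and
minimal resolution commutes with \'etale base change. So the fibers over
$x$ in $Y_H$ and in $Y$ have isomorphic formal neighborhoods,
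equivariantly for the scalars. This neighborhood determines
$\M_{0,0}(Y,B)$ with its obstruction theory, and hence $I_B$. It also
determines $J_B$, because roots are recognized by their
self-intersection. The cyclic case, with $t_1=t_2=t$, gives $I_B=J_B$,
which is again a contradiction.\qed

\section{Proof of the main theorem}\label{sec: proof}

Set $t_1=t_2=t$, so that $\hbar=2t$. Substituting
Proposition~\ref{prop: I=J} into \eqref{eqn: circ} and summing as in
\eqref{eqn: f}, we have for all $u,v,w\in V$
\[
\LR{v\circ w,u}=-D(v,w,u)+t\sum_{\beta\in R^+}
\LR{v,\beta}\LR{w,\beta}\LR{u,\beta}\frac{1+q^\beta}{1-q^\beta}.
\]
Here $D=0$ by Lemma~\ref{lem: cubic}, so \eqref{eqn: star} becomes the
formula of Theorem~\ref{thm: main}.

The three point invariants are symmetric, which gives
$\LR{x\star y,z}=\LR{x,y\star z}$. The pairing \eqref{eqn: pairing} is
perfect over $\qnums[t,t^{-1}]$. Together with (c), this makes
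$QH^*_{\cnums^*}(Y)$ a Frobenius algebra.\qed

\section{The root theoretic lemmas}\label{sec: roots}

This section uses no geometry. Throughout, $R\subset V$ is an
irreducible ADE root system with $\LR{\beta,\beta}=2$ for all roots, and
$f_\beta=(1+q^\beta)/(1-q^\beta)$.

\begin{lemma}\label{lem: no cubic}
Let $D$ be a $W$-invariant symmetric trilinear form on $V$. In type $A$,
assume also that $D$ is invariant under reversal of the Dynkin diagram.
Then $D=0$.
\end{lemma}
\textsc{Proof:} In type $A$, the reversal composed with the longest
element of $W$ is $-1$, so $D=-D$. In types $D$ and $E$, the highest
root $\theta$ is orthogonal to all simple roots but one
\cite[Plates~IV--VII]{Bourbaki}, and these roots span $\theta^\perp$.
Applying \eqref{eqn: reflection} to each of them gives
$D(\theta,\theta,x)=0$ for $x\perp\theta$. Together with
\eqref{eqn: reflection} for $\theta$, this shows that
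$D(\theta,\cdot,\cdot)=0$. The $W$-orbit of $\theta$ spans $V$, so
$D=0$.\qed

\begin{lemma}\label{lem: coth}
For any skew bilinear form $\omega$ on $V$, the sum
\[
\sum_{\beta,\gamma\in R^+}f_\beta f_\gamma\LR{\beta,\gamma}\,
\omega(\beta,\gamma)^2
\]
is independent of $q$.
\end{lemma}
\textsc{Proof:} Only pairs with $\LR{\beta,\gamma}=\pm1$ contribute. If
the product is $-1$ then $\beta+\gamma\in R^+$, and if it is $+1$ then
exactly one of $\pm(\beta-\gamma)$ is in $R^+$. So each such pair lies
in exactly one triple of positive roots of the form $\{a,b,a+b\}$. In
this triple $\LR{a,b}=-1$ and $\LR{a,a+b}=\LR{b,a+b}=1$, and $\omega^2$
takes the same value on all three pairs. The triple therefore
contributes
\[
2\,\omega(a,b)^2\,\bigl((f_a+f_b)f_{a+b}-f_af_b\bigr).
\]
The last factor equals $1$, because
\[
f_a+f_b=\frac{2(1-q^{a+b})}{(1-q^a)(1-q^b)},\qquad
1+f_af_b=\frac{2(1+q^{a+b})}{(1-q^a)(1-q^b)}.
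\]
The lemma follows by summing over the triples.\qed

\begin{thebibliography}{99}

\bibitem{Behrend}
K.~Behrend.
\newblock Gromov-Witten invariants in algebraic geometry.
\newblock {\em Invent. Math.}, 127:601--617, 1997.

\bibitem{Bertram}
A.~Bertram.
\newblock Another way to enumerate rational curves with torus actions.
\newblock {\em Invent. Math.}, 142:487--512, 2000.

\bibitem{Bourbaki}
N.~Bourbaki.
\newblock {\em Groupes et alg\`ebres de Lie, Chapitres IV--VI}.
\newblock Hermann, Paris, 1968.

\bibitem{BMO}
A.~Braverman, D.~Maulik, and A.~Okounkov.
\newblock Quantum cohomology of the Springer resolution.
\newblock arXiv:1001.0056.

\bibitem{Brieskorn}
E.~Brieskorn.
\newblock Rationale Singularit\"aten komplexer Fl\"achen.
\newblock {\em Invent. Math.}, 4:336--358, 1968.

\bibitem{BG}
J.~Bryan and A.~Gholampour.
\newblock Root systems and the quantum cohomology of ADE resolutions.
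\newblock {\em Algebra Number Theory}, 2(4):369--390, 2008.
\newblock arXiv:0707.1337.

\bibitem{BG2}
J.~Bryan and A.~Gholampour.
\newblock Hurwitz-Hodge integrals, the $E_6$ and $D_4$ root systems, and
the crepant resolution conjecture.
\newblock {\em Adv. Math.}, 221(4):1047--1068, 2009.

\bibitem{Bryan-Graber}
J.~Bryan and T.~Graber.
\newblock The crepant resolution conjecture.
\newblock In {\em Algebraic geometry, Seattle 2005}, Proc. Sympos. Pure
Math. 80, Part~1, pages 23--42. Amer. Math. Soc., 2009.
\newblock arXiv:math/0610129.

\bibitem{BGP}
J.~Bryan, T.~Graber, and R.~Pandharipande.
\newblock The orbifold quantum cohomology of $\mathbf{C}^2/\mathbf{Z}_3$
and Hurwitz-Hodge integrals.
\newblock arXiv:math/0510335.

\bibitem{BKL}
J.~Bryan, S.~Katz, and N.~C. Leung.
\newblock Multiple covers and the integrality conjecture for rational
curves in Calabi-Yau threefolds.
\newblock {\em J. Algebraic Geom.}, 10(3):549--568, 2001.

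\bibitem{CCIT}
T.~Coates, A.~Corti, H.~Iritani, and H.-H. Tseng.
\newblock The crepant resolution conjecture for type A surface
singularities.
\newblock arXiv:0704.2034.

\bibitem{Feigin}
M.~Feigin.
\newblock Trigonometric solutions of WDVV equations and generalized
Calogero-Moser-Sutherland systems.
\newblock {\em SIGMA}, 5, 2009.

\bibitem{Givental}
A.~Givental.
\newblock Equivariant Gromov-Witten invariants.
\newblock {\em Internat. Math. Res. Notices}, (13):613--663, 1996.

\bibitem{Hu}
X.~Hu.
\newblock The quantum McKay correspondence for singularities of type D.
\newblock arXiv:1207.4545.

\bibitem{KM}
S.~Katz and D.~R. Morrison.
\newblock Gorenstein threefold singularities with small resolutions via
invariant theory for Weyl groups.
\newblock {\em J. Algebraic Geom.}, 1(3):449--530, 1992.

\bibitem{Ko-Ma}
M.~Kontsevich and Yu. Manin.
\newblock Gromov-Witten classes, quantum cohomology, and enumerative
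geometry.
\newblock {\em Comm. Math. Phys.}, 164:525--562, 1994.

\bibitem{Ma}
J.~Ma.
\newblock On orbifold quantum cohomology of foldings of $ADE$
resolutions.
\newblock arXiv:2607.11766.

\bibitem{MH}
R.~Martini and L.~K. Hoevenaars.
\newblock Trigonometric solutions of the WDVV equations from root
systems.
\newblock {\em Lett. Math. Phys.}, 65:15--18, 2003.

\bibitem{Maulik}
D.~Maulik.
\newblock Gromov-Witten theory of $\mathcal{A}_n$-resolutions.
\newblock arXiv:0802.2681.

\bibitem{Shen}
D.~Shen.
\newblock Frobenius algebras and root systems: the trigonometric case.
\newblock arXiv:1901.08768.

\end{thebibliography}

\end{document}
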